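# Short proofs for deformed and decorated maps: constraints and schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nador's thesis proves that the generating series of cubic $b$-deformed constellations satisfy differential constraints, and that these constraints close under commutation with explicit structure operators. We first derive this theorem from a single conjugation of a Cherednik operator. The argument applies to constellations of every order, and it recovers the cubic structure operators exactly.

We then give a short proof of the other principal theorem of the thesis, the finiteness of the set of schemes of fixed degree. One argument covers its three quartic models and bounds the size of a scheme linearly in its degree.

## Introduction

> *Man muss immer umkehren.* (attributed to C. G. J. Jacobi)

Since Tutte, maps have been counted by deleting a root and recording the result as a differential constraint. This method is not directly available for the $b$-deformed constellations of Chapuy and Dołęga [CD22], whose weights depend on the order of the deletions.

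Nador [Nad23, Chapter 2], in joint work with Bonzom [BN23], nevertheless obtained the constraints of the two cubic models. That proof starts from the evolution equation of [CD22], expands all commutators of the candidate constraints [Nad23, Appendix A], and concludes with an extraction lemma adapted from [BCD23]. Chidambaram, Dołęga and Osuga [CDO24] later obtained constraints for all rational weights, in the case $q_m=\delta_{m,1}$, through Whittaker vectors of $\mathcal W$-algebras.

We reverse the order of the original argument. A conjugation gives the constraints and their commutators at once, and the evolution equation follows from them. The only inputs are the Cauchy identity and basic properties of nonsymmetric Jack polynomials.

Several ingredients have a history.

- The cut-and-join operator is the Lax operator of Nazarov and Sklyanin [NS13]. Its relation to Dunkl operators is due to Sergeev and Veselov [SV15], and its spectrum is described in [MM22].
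- Conjugation by content products is a standard device for hypergeometric series, see [MMMP23]. Related Ward identities appear in [DMP23, MOP24].
- The work closest to Section 1.3 is that of Liu [Liu26]. It relates the operators $X_a^m$ below to a content operator on nonsymmetric Jack polynomials, and derives equations for hypergeometric series in finitely many variables.

Our contribution is to obtain from this mechanism the whole theorem of [Nad23], including the algebra of constraints.

The thesis has a second long proof, that of the finiteness of schemes [Nad23, Chapter 4], based on [BNT21, BNT22]. We keep the dipole removals and the counting of components used there and in [GS16, FT15]. The case analyses of short faces are replaced by a parity argument and by the finiteness of a Coxeter group. The parity argument is a quantitative form of [BNT19, Lemma 7].

**Organisation of the paper.**

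- Section 1 proves the theorem on constraints.
- Section 2, which is independent of Section 1, proves the theorem on schemes.
- Section 3 discusses the scope of the results.

## 1. Constraints for $b$-deformed constellations

### 1.1 The models and their constraints

Put $\alpha=1+b$, and let $S$ be the ring of polynomials in $p_1,p_2,\dots$ The currents are $J_n=\alpha n\,\partial/\partial p_n$ and $J_{-n}=p_n$ for $n>0$, with $J_0=0$. Writing $x^i$ for the catalytic variable $y_i$ of [CD22, Nad23], the cut-and-join operator acts on $S[x]$ by

$$\Lambda(x^kf)=bk\,x^kf+\sum_{i\ge0}x^iJ_{i-k}f,\qquad f\in S. \tag{1}$$

Fix a polynomial $G$, and let finitely many of the parameters $q_m$ be nonzero. Set $W(z)=\sum_{m\geq1} q_mt^mz^m$ and $X=x\,G(\Lambda)$. The operators $L_i$ on $S$ are defined by

$$\alpha\sum_{i\ge1}x^iL_if=\bigl(W(X)-\Lambda\bigr)f. \tag{2}$$

Thus $L_i=-i\,\partial/\partial p_i+\alpha^{-1}\sum_mq_mt^m[x^i]X^m$, as in the thesis.

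Let $P_\lambda$ be the Jack symmetric functions. A box in row $i$ and column $j$ has content $c(\square)=\alpha(j-1)-(i-1)$. The generating series is

$$Z=\sum_\lambda t^{|\lambda|}\,w_\lambda\,\frac{P_\lambda(\mathbf p)P_\lambda(\mathbf q)}{\langle P_\lambda,P_\lambda\rangle_\alpha},\qquad w_\lambda=\prod_{\square\in\lambda}G(c(\square)).$$

The choice $G(z)=\prod_{c=1}^k(z+u_c)$ gives $k$-constellations. We label the two cubic models by $\varepsilon\in\{0,1\}$:

- $\varepsilon=0$: 3-constellations, where $\deg G=3$ and $q_m=\delta_{m,1}$.
- $\varepsilon=1$: at most trivalent bipartite maps, where $G(z)=z+u$ and $q_m=0$ for $m>3$.

**Theorem 1.** *Let $b>-1$, and let $G$ and $\mathbf q$ be arbitrary as above.*

*(a) $L_iZ=0$ for all $i\ge1$.*

*(b) The differential operators $D^{(m)}_{ij,l}$ defined in (9) are independent of $t$ and $\mathbf q$, and*

$$[L_i,L_j]=\sum_{m\ge1}q_mt^m\sum_{l\ge1}D^{(m)}_{ij,l}\,L_l .$$

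*(c) The operator $D^{(1)}$ is linear in $G$. For $\varepsilon=0$, let $D(k)$ be $D^{(1)}$ for $G=z^k$. For $\varepsilon=1$, let $D(k)$ be $D^{(k)}$ for $G=z+u$. Then $D(k)=0$ for $k\le1$, and*

$$D_{ij,l}(2)=(i-j)\,\delta_{l,\,i+j-1-\varepsilon},\qquad D_{ij,l}(3)=\gamma\,J_n+b(i-j)(i+j-2-\varepsilon)\,\delta_{n,0}.$$

*Here $n=i+j-l-1-2\varepsilon$, the current $J_0$ is read as $\varepsilon u$, and*

$$\gamma=\begin{cases}2(i-j),&n<0,\\ (2l-3j+1+2\varepsilon)\,\delta_{l\ge j-\varepsilon}-(2l-3i+1+2\varepsilon)\,\delta_{l\ge i-\varepsilon},&n\ge0.\end{cases}$$

Separating the cases where both, one or none of the two indicators equal 1 gives the formulas of [Nad23, Section 2.3], written there with $\min(i,j)$ and $\max(i,j)$. The relations stated there between individual modes are the coefficients of (b) with respect to $t$, the $q_m$ and the coefficients of $G$.

In the proof, $\alpha$ and the coefficients of $G$ are indeterminates in the ground field. The final identities are polynomial in the coefficients of $G$ and have no pole at $\alpha>0$, so they can be specialized.

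### 1.2 The cut-and-join operator in $N$ variables

Let $R_N$ be the ring of polynomials in $x_1,\dots,x_N$, and let $s_{ac}$ exchange $x_a$ and $x_c$. Define

$$\Lambda_a=\alpha x_a\partial_a+\sum_{c\ne a}\frac{x_c}{x_a-x_c}(1-s_{ac}).$$

Permutations of the variables permute these operators. For multiplication by a polynomial $\varphi$, the Leibniz rule gives

$$[\Lambda_a,\varphi]=\alpha x_a(\partial_a\varphi)+\sum_{c\ne a}x_c\,\frac{\varphi-s_{ac}\varphi}{x_a-x_c}\,s_{ac}. \tag{3}$$

We write $x=x_1$, $y=x_2$, $s=s_{12}$, and substitute $p_n=\sum_ax_a^n$. The resulting map $S[x,y]\to R_N$ is injective in degrees at most $N-2$. An identity in $S[x,y]$ therefore holds as soon as it holds in every $R_N$.

**Lemma 1.** *This substitution turns $\Lambda$ into $\Lambda_1$.*

*Proof.* For $f\in S$ we have $\Lambda_1f=\alpha x\partial_1f=\sum_{n>0}x^nJ_nf$. By (3),

$$[\Lambda_1,x^k]f=\Bigl(\alpha kx^k+\sum_{n=1}^kx^{k-n}(p_n-x^n)\Bigr)f=\Bigl(bkx^k+\sum_{n=1}^kx^{k-n}p_n\Bigr)f.$$

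Adding $x^k\Lambda_1f$ gives (1). ∎

The operators $\Lambda_1$ and $\Lambda_2-s$ are the first two Cherednik operators, in the convention of Knop and Sahi. We use the following standard facts [Opd95, KS97]. The nonsymmetric Jack polynomials $E_\eta$, $\eta\in\mathbb N^N$, form a basis of $R_N$, and:

- **(J1)** $E_\eta$ is an eigenvector of both $\Lambda_1$ and $\Lambda_2-s$. Its eigenvalue for $\Lambda_1$ is $\alpha\eta_1-\#\{c:\eta_c>\eta_1\}$.
- **(J2)** Let $\lambda$ have at most $N$ parts, and let $V_\lambda$ be the span of the $E_\eta$ with $\eta$ a rearrangement of $\lambda$. Then $V_\lambda$ is stable under permutations of the variables and contains $P_\lambda(x_1,\dots,x_N)$.
- **(J3)** $x_NE_\eta(x_N,x_1,\dots,x_{N-1})=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}(x_1,\dots,x_N)$.

We also use two facts from [Mac95, VI.10]. The function $P_\lambda$ vanishes in $R_N$ if $\lambda$ has more than $N$ parts. The Cauchy identity states that for $G=1$ the series $Z$ equals $e^\Phi$, where $\Phi=\sum_mq_mt^mp_m/(\alpha m)$.

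### 1.3 Proof of the constraints

Put $X_a=x_aG(\Lambda_a)$ and $\mathcal L_a=W(X_a)-\Lambda_a$. Let $T$ act on $V_\lambda$ as the scalar $w_\lambda$, and let $U=T\circ e^\Phi$, an operator on $R_N[[t]]$. Both $T$ and $U$ are invertible and commute with permutations. By (J2) and the Cauchy identity, $U1=Z$.

**Lemma 2.** *We have $X_a=Tx_aT^{-1}$ and $\mathcal L_a=-U\Lambda_aU^{-1}$.*

*Proof.* By symmetry, take $a=1$. By (J1), $T$ commutes with $\Lambda_1$.

Let $E_\eta\in V_\lambda$. By (J3) and (J2), $x_1E_\eta$ lies in $V_{\lambda\cup\square}$, where $\square$ is in column $\eta_1+1$ and row $1+\#\{c:\eta_c>\eta_1\}$. The content of this box is exactly the eigenvalue in (J1). Hence

$$Tx_1E_\eta=w_\lambda\,G(c(\square))\,x_1E_\eta=X_1TE_\eta.$$

Finally, (3) gives $e^\Phi\Lambda_1e^{-\Phi}=\Lambda_1-W(x_1)$. Conjugating by $T$ proves the second formula. ∎

*Proof of Theorem 1(a).* By (2) and the two lemmas,

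$$\alpha\sum_ix^iL_iZ=\mathcal L_1U1=-U\Lambda_11=0.\qquad∎$$

### 1.4 Commutator of the constraints

*Proof of Theorem 1(b).* By (J1), $\Lambda_1$ commutes with $\Lambda_2-s$, that is,

$$[\Lambda_1,\Lambda_2]=(\Lambda_1-\Lambda_2)s. \tag{4}$$

Conjugation by $U$ gives

$$[\mathcal L_1,\mathcal L_2]=(\mathcal L_2-\mathcal L_1)s. \tag{5}$$

Apply (5) to $f\in S$ and use (2) twice:

$$\alpha\sum_{i,j}x^iy^j[L_i,L_j]f+\sum_l\bigl([\mathcal L_1,y^l]-[\mathcal L_2,x^l]\bigr)L_lf=\sum_l(y^l-x^l)L_lf. \tag{6}$$

All these sums are finite. Write $h_k$ for the complete homogeneous polynomials, with $h_{-1}=0$. By (3),

$$[\Lambda_1,y^l]=-y\,h_{l-1}(x,y)\,s,\qquad[\Lambda_2,x^l]=-x\,h_{l-1}(x,y)\,s. \tag{7}$$

So the terms $-\Lambda_a$ of the $\mathcal L_a$ contribute $\sum_l(y^l-x^l)L_lf$ to the second sum in (6), and they cancel the right-hand side.

Equation (7) also gives

$$\Lambda_1(x^ay^cf)=y^c\Lambda(x^af)-y^{a+1}h_{c-1}(x,y)f, \tag{8}$$

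and symmetrically for $\Lambda_2$. Thus both operators act on $S[x,y]$ through currents, independently of $N$. We may therefore define differential operators by

$$\alpha\,D^{(m)}_{ij,l}f=[x^iy^j]\,\bigl([X_2^m,x^l]-[X_1^m,y^l]\bigr)f. \tag{9}$$

The coefficient of $x^iy^j$ in what remains of (6) is the claimed relation. ∎

### 1.5 Cubic constellations

*Proof of Theorem 1(c).* Linearity of $D^{(1)}$ in $G$ is clear from (9). We evaluate (9) for both models together. Fix $l$ and put

$$A=x^\varepsilon(\Lambda_1+\varepsilon u),\qquad B=sAs,\qquad H=(xy)^\varepsilon h_{l-1}(x,y),\qquad\sigma=(1-\varepsilon)s.$$

Then $[A,B]=(A-B)\sigma$. For $\varepsilon=0$ this is (4), and for $\varepsilon=1$ it follows from $X_a=Tx_aT^{-1}$.

**Expansion.** Use (7) and its special case $\Lambda_1y=y(\Lambda_1-s)$. The polynomial on the right of (9) that defines $D(k)$ is $(xy)^{1-\varepsilon}\Omega_kf$, where

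$$\Omega_k=\sum_{a+c=k-1}\bigl((A-\sigma)^aHB^c-(B-\sigma)^aHA^c\bigr).$$

So $\Omega_0=\Omega_1=0$ and $\Omega_2=[A-B,H]$. Since $s$ anticommutes with $A-B$, commutes with $H$ and fixes $f$,

$$\begin{aligned}\Omega_3f&=\bigl([A^2-B^2,H]+[A,H]B-[B,H]A\bigr)f\\&=\bigl((A+B+1-\varepsilon)[A-B,H]+[A,H]A-[B,H]B\bigr)f.\end{aligned}$$

The second line uses $A^2-B^2=(A+B)(A-B)+(A-B)\sigma$.

**Commutators with $H$.** Let $\sum'$ run over $a,c\ge\varepsilon$ with $a+c=l-1+3\varepsilon$. Put

$$H_1=x^{1+\varepsilon}\partial_xH={\sum}'(a-\varepsilon)x^ay^c,\qquad H_2=sH_1,\qquad g=H_1-H_2={\sum}'(a-c)x^ay^c.$$

By (3),

$$[A,H]=\alpha H_1+\sum_{e\ge3}\kappa_es_{1e},\qquad[B,H]=\alpha H_2+\sum_{e\ge3}\kappa_es_{2e},$$

with the same coefficients $\kappa_e=(xy)^\varepsilon x_e\,h_{l-2+\varepsilon}(x,y,x_e)$ in both. Since $s_{1e}f=s_{2e}f$ and $s_{1e}Af=s_{2e}Bf$, all the $\kappa_e$ cancel. We obtain $\Omega_2f=\alpha gf$, which gives $D(2)$, and

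$$\alpha^{-1}\Omega_3f=(A+B+1-\varepsilon)(gf)+H_1Af-H_2Bf. \tag{10}$$

**Extraction of the coefficients.** The last term of (8) and its mirror image contribute to $(A+B)(x^ay^cf)$ the amount

$$\Bigl((1-\varepsilon)x^cy^a-(xy)^\varepsilon h_{a+c-\varepsilon}(x,y)\Bigr)f.$$

As $\sum'(a-c)=0$, their total contribution to $(A+B)(gf)$ is $-(1-\varepsilon)gf$. This cancels the term $(1-\varepsilon)gf$ in (10).

Now absorb $\varepsilon u$ into $\Lambda$ by setting $J_0=\varepsilon u$. Then $\sum x^iy^jD_{ij,l}(3)f=Q(x,y)-Q(y,x)$, where

$$Q(x,y)=xy^{1-\varepsilon}{\sum}'y^c\bigl((a-c)\Lambda(x^af)+(a-\varepsilon)x^a\Lambda f\bigr).$$

For the monomial $x^iy^j$ we have $c=j-1+\varepsilon$ and $a=l-j+2\varepsilon$, so the current has index $i-1-a=n$. By (1), the coefficient of this monomial in $Q$ is

$$\delta_{l\ge j-\varepsilon}\bigl(l-2j+1+\varepsilon+(l-j+\varepsilon)\delta_{n\ge0}\bigr)J_nf+b(i-1)(i-j-\varepsilon)\delta_{n,0}f.$$

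Subtract the same expression with $i$ and $j$ exchanged. Since $n<0$ implies $l\ge\max(i,j)-\varepsilon$, the result is the stated formula. ∎

## 2. Schemes of quartic tensor models

### 2.1 Graphs, dipoles, chains and schemes

The Feynman graphs are connected and 4-regular, and each edge carries three strands. At a *tetrahedral vertex*, one strand joins each pair of half-edges. At a *pillow* with half-edges $a,b,a',b'$, two strands join $a$ to $b$, two join $a'$ to $b'$, and the last two are $aa'$ and $bb'$.

A *face* is a closed strand. Its *length* is the number of edges it traverses, counted with multiplicity. We also allow the *ring*, which has no vertex and three faces.

The thesis considers three models.

- **$O(N)^3$.** Both kinds of vertices occur. The faces are coloured $1,2,3$, and each edge carries all three colours.
- **$U(N)^2\times O(D)$.** The graphs are $O(N)^3$ graphs with an additional black and white colouring of the half-edges.
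- **$U(N)\times O(D)$.** The graphs are bipartite 4-regular maps on orientable surfaces, with tetrahedral vertices. Our faces are the faces of the map together with its straight cycles.

A graph with $n$ tetrahedral vertices, $n'$ pillows and $F$ faces has *degree*

$$\omega=3+\tfrac32n+2n'-F.$$

In the last two models, $\omega$ is the genus plus half the grade.

A *dipole* is a pillow, or a pair of distinct tetrahedral vertices together with a face of length 2 through both. In the second case, the four remaining half-edges are joined by strands exactly as in a pillow. The pairs $\{a,b\}$ and $\{a',b'\}$ are the *sides* of the dipole. Closing one side with an edge gives an *elementary melon*. Gluing dipoles side to side gives a *chain*.

A 2-point graph is a graph with a root edge. The root may not be internal to a melon or a chain. The *scheme* of a 2-point graph is obtained by deleting melons, then collapsing each maximal chain to a vertex that records its type, of which there are finitely many. The scheme has the degree of the graph. The thesis collapses a lone dipole only if it shares no vertex with another dipole; our proof does not depend on this convention.

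**Theorem 2.** *There is an absolute constant $C$ such that, in each of the three models, a scheme of degree $\omega$ has at most $C\omega$ vertices. In particular, there are finitely many schemes of given degree, or of given genus and grade.*

The black and white colouring plays no part in this bound, so we treat the first and third models.

### 2.2 Dipole removals

To *remove* a dipole, delete it and join the two edges on each side. The resulting components belong to the same model.

**Lemma 3.** *If removing $d$ vertex-disjoint dipoles from a graph of degree $\omega$ leaves $c$ components, of degrees $\omega_1,\dots,\omega_c$, then*

$$\sum_r\omega_r+(d-c+1)\le\omega.$$

*Proof.* By induction it suffices to treat $d=1$. A dipole, counted with its internal face if it has one, contributes 2 to the degree. Its removal replaces the strands $aa',bb'$ by $ab,a'b'$, which changes the number of other faces by at most one. If the graph stays connected, the degree therefore drops by at least 1.

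Otherwise the two new strands lie in different components, so a face has been split in two. Then $\omega_1+\omega_2=\omega+3-2-1=\omega$. ∎

### 2.3 Faces of odd length

In this subsection and the next, the graph has no pillow and has $n\ge1$ vertices. Let $F_p$ be the number of faces of length $p$. Since $\sum_ppF_p=6n$,

$$\sum_p(p-4)F_p=4\omega-12. \tag{11}$$

If $n\ge2$, every face of length 2 defines a dipole, because two loops at one vertex would make up the whole graph.

**Lemma 4.** *We have $F_1+F_3\le8\omega$. In particular, $\omega\ge0$.*

*Proof.* A bipartite map has no odd face, so in that case we only need $\omega\ge0$. A smallest counterexample would contain a dipole by (11), and Lemma 3 would produce a smaller one.

For an $O(N)^3$ graph, fix a colour $i$ and glue a disc along every face of the other two colours. This gives a closed connected surface, the *jacket*, with Euler characteristic $2-k_i$ for some $k_i\ge0$. Summing the three Euler relations gives $k_1+k_2+k_3=2\omega$.

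A face of colour $i$ goes straight across each vertex of the jacket, and the colours of the discs on its two sides are exchanged at each crossing. If its length is odd, it therefore reverses orientation, and so it contains a one-sided cycle. The jacket has at most $k_i$ disjoint one-sided cycles.

A face of length at most 3 shares vertices with at most three other faces of its colour. Choosing vertex-disjoint faces greedily, we find that at most $4k_i$ faces of colour $i$ have length 1 or 3. Now sum over $i$. ∎

### 2.4 Faces of length 4

**Lemma 5.** *There is an absolute constant $C_0\geq1$ such that $n\le C_0(1+\omega+F_2)$.*

*Proof.* A *flag* is a vertex with an ordering $(e_1,e_2,e_3,e_4)$ of its half-edges. There are $24n$ flags. For $i\le3$, let $\rho_i$ exchange $e_i$ and $e_{i+1}$. Let $\rho_4$ send the flag to $(e_1',e_2',e_3',e_4')$, where $e_4'$ is the other half of the edge of $e_4$, and the strand $e_ie_4$ continues as $e_4'e_i'$.

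These involutions define a transitive action of the group

$$\Gamma=\bigl\langle\rho_1,\dots,\rho_4\ \big|\ \rho_i^2,\ (\rho_1\rho_2)^3,\ (\rho_2\rho_3)^3,\ (\rho_i\rho_j)^2\text{ for }|i-j|>1\bigr\rangle.$$

The element $\rho_3\rho_4$ advances the strand $e_3e_4$ by one step along its face. If this face has length 4, then $\tau=(\rho_3\rho_4)^4$ fixes the flag. Indeed, it restores $e_3$ and $e_4$, and it does not exchange $e_1$ and $e_2$:

- In an $O(N)^3$ graph, the colour of the strand $e_1e_4$ alternates between two values.
- Along a face of a map, $e_1$ is alternately opposite to $e_3$ and to $e_4$.
- Along a straight cycle of an orientable map, $e_1$ stays on the same side.

Thus $\tau$, and hence each of its conjugates, moves at most $4\sum_{p\ne4}pF_p$ flags.

Adding the relation $\tau=1$ to $\Gamma$ gives the Coxeter presentation of the group $B_4$, which has order $384$. So the normal closure of $\tau$ has finite index in $\Gamma$, and is finitely generated by Schreier's lemma. It is therefore generated by finitely many conjugates of $\tau$. Their number $R$ does not depend on the graph.

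If some flag is fixed by all these conjugates, transitivity gives $24n\le384$. Otherwise each flag is moved by one of them, and $24n\le4R\sum_{p\ne4}pF_p$. Since $p\le5(p-4)$ for $p\ge5$, equation (11) and Lemma 4 give

$$\sum_{p\ne4}pF_p\le20\omega+16F_1+12F_2+8F_3\le148\,\omega+12F_2.\qquad∎$$

### 2.5 Proof of Theorem 2

Take a 2-point graph of degree $\omega$ that has no melon and is not the ring. Choose a maximal family of vertex-disjoint dipoles that do not have the root as an internal edge. This family contains all the pillows. Let $d$ be its size.

Remove these dipoles. Put a mark at each of the $2d$ junctions, and one on the root. Component $r$, for $1\le r\le c$, then has degree $\omega_r\ge0$ and carries $m_r\ge1$ marks. By maximality, each of its dipoles contains a marked edge.

*A component with $\omega_r=0$ and $m_r\le2$ is a ring.* Suppose it is not. Its number of vertices is even, and Lemma 4 with (11) gives $F_2\ge6$. An edge lies on at most three faces. So there must be two marked edges, each lying on three faces of length 2 that avoid the other. The first then has three unmarked parallel edges. These four edges form the whole component, leaving no room for the second marked edge.

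A ring with a single mark would come from an elementary melon, so none occurs. Hence the integer

$$\beta_r=m_r-2+4\omega_r$$

vanishes for rings with two marks and is at least 1 for all other components. Call the latter *essential*. By Lemma 3, and since $d-c+1\geq0$,

$$\sum_r\beta_r=2(d-c+1)-1+4\sum_r\omega_r\le4\omega-1.$$

An essential component satisfies $m_r+\omega_r\le\beta_r+2\le3\beta_r$. Therefore

$$\sum_{r\text{ essential}}(m_r+\omega_r)\le12\omega-3. \tag{12}$$

A component with at least two vertices has $F_2\le3m_r$. By Lemma 5 and (12), at most $48C_0\omega$ vertices lie outside the chosen dipoles.

The rings with two junction marks link the chosen dipoles side to side into chains. No such chain closes on itself, since it would then be the whole graph and would not contain the root. Each end of a chain is a mark on an essential component, with at most one exception, on a ring carrying the root. By (12), there are at most $6\omega$ chains.

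A chain of two or more dipoles is absorbed in a single vertex of the scheme, and a lone dipole gives at most two vertices. The scheme thus has at most $(48C_0+12)\,\omega$ vertices. ∎

## 3. Conclusion

**Analysis of the results.** Theorem 1 contains the constraints and the commutation relations of [Nad23] for both cubic models. It also gives the closure of the constraints at every order, which the thesis anticipated. Multiplying $L_iZ=0$ by $p_i$ and summing over $i$ recovers the evolution equation of [CD22]. Theorem 2 contains the three finiteness theorems of the thesis. For $\omega=0$, it says that the leading order graphs are melonic.

**Comments on the method.** Neither proof uses a lemma of the thesis. We do not address its finer conjecture on the commutators of the individual operators $\mathcal A^{(\lambda)}$, and we have not computed the constant $C$. The identification and resummation of the dominant schemes, and the derivation of the Amit–Roginsky action, are separate matters that we leave as they stand.
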